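\documentclass[10pt]{siamltex}
\usepackage{amsmath,amssymb}

\title{A Short and Corrected Error Analysis of the Broken $P_1$-Nonconforming Method for Interface Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\bd}{\partial}
\newcommand{\Sh}{\widehat S_h}
\newcommand{\nH}[1]{\|#1\|_{\widetilde H^2(\Omega)}}
\newcommand{\bn}{\mathbf n}
\newcommand{\bt}{\mathbf t}
\newcommand{\bw}{\mathbf w}
\newcommand{\bnu}{\boldsymbol\nu}

\begin{document}
\maketitle

\begin{abstract}
We revisit the optimal $H^1$ and $L^2$-error estimates stated by Kwak and Wee for the immersed finite element method with broken $P_1$-nonconforming elements. As stated, both estimates are false. Ji, Wang, Chen and Li observed this numerically, and we prove it by an explicit example whose errors have exact orders $h^{1/2}$ and $h$. We then give one short argument for two true versions of the theorem. For the original scheme it yields sharp bounds, which include the claimed $H^1$-estimate whenever the solution is constant along the interface. For a scheme on the same space, with the gradient corrected by one explicit number per interface element, it yields both optimal estimates under the original hypotheses. The proof needs no formulas or bounds for basis functions and no extension of the solution across the interface.
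\end{abstract}

\noindent{\bf AMS(MOS) subject classifications.} 65N15, 65N30.

\section{Introduction}

Diffusion through a body made of two materials is described by an elliptic equation whose coefficient $\beta$ jumps across a curve $\Gamma$. The solution $p$ has a kink there, which ordinary finite elements resolve only on a fitted grid. Immersed methods keep the grid and build the kink into the discretization. They go back to LeVeque and Li \cite{LL} for finite differences; see \cite{LLW,LLZ} for finite elements with vertex unknowns.

Kwak and Wee \cite{KW} introduced an immersed version of the Crouzeix--Raviart element \cite{CR}, with edge averages as unknowns. Their main result \cite[Theorems 3.4 and 4.1]{KW} asserts that the plain Galerkin solution $p_h$ satisfies
\begin{equation}\label{claim}
\|p-p_h\|_{1,h}\le Ch\nH{p},\qquad \|p-p_h\|_{0}\le Ch^2\nH{p}.
\end{equation}
The proof applies an edge estimate for $H^1(T)$-functions to a flux that is only piecewise $H^1$ \cite[Remark 3.1]{KW}. That estimate fails already for a piecewise constant function.

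Ji, Wang, Chen and Li \cite{JWCL} discovered that optimal convergence is not guaranteed unless the quantity
\begin{equation}\label{kappa}
\kappa(p):=|\beta^+-\beta^-|\,\|\bd_{\bt}p\|_{0,\Gamma}
\end{equation}
vanishes, where $\bd_{\bt}$ is the derivative along $\Gamma$. They gave a numerical example with rates $h^{1/2}$ and $h$, and they recovered the optimal rates by adding consistency and lifting terms on the cut edges. Theirs is the closest work to ours. It obtains unisolvence from a trigonometric computation and the Sherman--Morrison formula, and the interpolation estimate from Sobolev extensions of the two pieces of $p$ and auxiliary functions on the interface elements. Other treatments of the element use multipoint Taylor expansions \cite{GLZ}, or explicit basis functions and extensions \cite{Ji}. These papers also cover cases that we do not consider, such as rotated $Q_1$ elements, variable coefficients and three dimensions.

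This paper has two aims. The first is to prove that {\em both inequalities in \eqref{claim} are false} under the hypotheses of \cite{KW}, so that the theorem has no proof as it stands. We know of no earlier proof of a lower bound for this scheme. The second is to prove, as simply as we can, what is true:
\begin{itemize}
\item The original scheme has $H^1$-error at most $C(h\nH p+h^{1/2}\kappa(p))$, and its $L^2$-error obeys the same bound multiplied by $h^{1/2}$.
\item Both inequalities in \eqref{claim} hold, with the same space and no further hypothesis, after an explicit correction of the tangential derivative on interface elements.
\end{itemize}

Two facts make the proof short. First, the edge averages of a shape function determine its mean gradient, and the mean gradient bounds its gradient pointwise. This gives unisolvence and shows that interpolation is quasi-optimal, so the interpolant never has to be computed. Second, the tangential derivative and the normal flux of $p$ belong to $H^1$ {\em across} $\Gamma$. The Poincar\'e inequality for these two functions on whole triangles then controls both the approximation error and the consistency error.

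The ingredients have precedents. The mean gradient identity is classical for the Crouzeix--Raviart element, and a related computation enters the unisolvence proof in \cite{Ji}. The idea of approximating the tangential derivative and the normal flux by constants is, as far as we know, due to Park and Kwak \cite{PK1,PK2}, in work on weak Galerkin and virtual element methods. Our correction is a lifting of jumps, as in discontinuous Galerkin methods \cite{ABCM}, and is a variant of the remedy in \cite{JWCL}. What we add is the reduction of the analysis to three brief lemmas, together with the lower bounds.

Section \ref{sec:pre} describes the space and proves its approximation property. Sections \ref{sec:H1} and \ref{sec:L2} give the $H^1$ and $L^2$-estimates for both schemes at once. Section \ref{sec:ex} contains the counterexample, and an appendix shows that the $L^2$-bound for the original scheme is sharp even when $\kappa(p)=0$.

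\section{Preliminaries}\label{sec:pre}

Let $\Omega\subset\mathbb R^2$ be a convex polygon, let $\Omega^-$ be a subdomain with $C^2$ boundary $\Gamma\subset\Omega$, and let $\Omega^+=\Omega\setminus\overline{\Omega^-}$. The coefficient $\beta$ equals a positive constant $\beta^\pm$ in $\Omega^\pm$. We write $\|\cdot\|_{m,G}$ and $|\cdot|_{m,G}$ for the norm and seminorm of $H^m(G)$, and $(\cdot,\cdot)$ and $\|\cdot\|_0$ for the inner product and norm of $L^2(\Omega)$. Given $f\in L^2(\Omega)$, let $p\in H^1_0(\Omega)$ solve
\begin{equation}\label{op}
(\beta\nabla p,\nabla v)=(f,v),\qquad\forall v\in H^1_0(\Omega).
\end{equation}
Put $\nH p^2=\|p\|_{1,\Omega}^2+\|p\|_{2,\Omega^+}^2+\|p\|_{2,\Omega^-}^2$. As in \cite{KW,JWCL}, we rely on the classical regularity theorem; see \cite{BK,CZ}.

\begin{theorem}\label{thm:reg}
The solution of \eqref{op} lies in $H^2(\Omega^\pm)$, and $\nH p\le C\|f\|_0$.
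\end{theorem}

In particular $-\mathrm{div}(\beta\nabla p)=f$ in $\Omega^\pm$, and neither $p$ nor its normal flux jumps across $\Gamma$.

Let $\mathcal T_h$ be a shape-regular triangulation of $\Omega$ with element diameters comparable to $h$; the uniform grids of \cite{KW} are a special case. An {\em interface element} is one whose interior meets $\Gamma$. As in \cite{KW}, we suppose that $h$ is small and that
\begin{itemize}
\item[(A)] $\Gamma$ meets the boundary of each interface element in just two points $D,E$, which lie on a common edge only if they are its endpoints.
\end{itemize}
The constants $C,c>0$ may depend on $\Omega$, $\Gamma$, $\beta^\pm$ and the mesh regularity, but not on $h$ or on how $\Gamma$ cuts the elements.

Let $d$ be the signed distance to $\Gamma$, positive in $\Omega^+$. Fix a tubular neighborhood $U\subset\Omega$ of $\Gamma$ with $d\in C^2(\overline U)$. On $U$ let $\bn=\nabla d$, and let $\bt$ be $\bn$ rotated by a right angle. For small $h$, the union $\omega_h$ of the interface elements lies in $U$.

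Let $T$ be an interface element. Since $d(D)=d(E)=0$, Rolle's theorem gives a point of $\overline{DE}$ at which $\bn$ is normal to $\overline{DE}$. Let $\bn_T,\bt_T$ be the values of $\bn,\bt$ at that point. Define $\beta_h(X)=\beta^\pm$ for $X\in T$ with $\pm(X-D)\cdot\bn_T>0$, and let $T_r\subset T$ be the set where $\beta_h\ne\beta$. Then
\begin{equation}\label{geom}
|\bn-\bn_T|+|\bt-\bt_T|\le Ch\ \text{ on }T,\qquad |T_r|\le Ch^3.
\end{equation}
The first bound holds because $\bn\in C^1(\overline U)$. It gives $d(X)=(X-D)\cdot\bn_T+O(h^2)$ on $T$, which implies the second. On a non-interface element we take any orthonormal pair $\bn_T,\bt_T$, and set $\beta_h=\beta$ and $T_r=\emptyset$.

We use two standard inequalities. Put $\|v\|_{*,T}^2=\|v\|_{0,T}^2+h\|v\|_{0,\bd T}^2$; values on $\bd T$ are always taken from inside $T$. If $\bar v$ is the average of $v\in H^1(T)$ over $T$ or over one edge, the scaled trace and Poincar\'e inequalities give
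\begin{equation}\label{poin}
\|v-\bar v\|_{*,T}\le Ch|v|_{1,T}.
\end{equation}
For $v\in H^1(U)$, integration along the normals to $\Gamma$ and the trace theorem give
\begin{equation}\label{strip}
\|v\|_{0,\omega_h}\le C\big(h^{1/2}\|v\|_{0,\Gamma}+h|v|_{1,U}\big)\le Ch^{1/2}\|v\|_{1,U};
\end{equation}
see \cite{LMWZ} or \cite[Lemma 2.1]{Ji}.

\subsection{The local space on an element}

The space $\Sh(T)$ of \cite{KW} consists of the continuous functions that are linear on each side of $\overline{DE}$ and have the same flux $\beta_h\nabla\phi\cdot\bn_T$ on both sides. Continuity forces the tangential derivatives to agree as well, so
\begin{equation}\label{space}
\Sh(T)=\{\phi\in H^1(T):\ \nabla\phi=a\,\bt_T+b\,\beta_h^{-1}\bn_T\ \text{ for some }a,b\in\mathbb R\}.
\end{equation}
Every pair $(a,b)$ occurs, since $\beta_h$ depends only on $X\cdot\bn_T$. Hence $\dim\Sh(T)=3$. On a non-interface element, \eqref{space} is the space of linear functions.

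\begin{lemma}\label{lem:I}
For each $v\in H^1(T)$ there is exactly one $I_hv\in\Sh(T)$ with the same three edge averages as $v$. With $\rho=\max(\beta^+/\beta^-,\beta^-/\beta^+)$, it satisfies
\begin{equation}\label{best}
|v-I_hv|_{1,T}\le(1+\rho)\,|v-\phi|_{1,T},\qquad\forall\phi\in\Sh(T).
\end{equation}
\end{lemma}
\begin{proof}
Let $\langle\cdot\rangle$ denote the average over $T$, and $\bnu$ the outer unit normal of $T$. The vector $\langle\nabla v\rangle=|T|^{-1}\int_{\bd T}v\,\bnu\,ds$ depends only on the edge averages of $v$. For $\phi$ as in \eqref{space} we have $\langle\nabla\phi\rangle=a\,\bt_T+b\langle\beta_h^{-1}\rangle\bn_T$, and therefore
\[
|\nabla\phi|\le\rho\,|\langle\nabla\phi\rangle|\quad\text{on }T.
\]
If the edge averages of $\phi$ vanish, then $\phi$ is constant and hence zero. As $\dim\Sh(T)=3$, the operator $I_h$ is well defined. Moreover $\langle\nabla I_hv\rangle=\langle\nabla v\rangle$, so $|I_hv|_{1,T}\le\rho|v|_{1,T}$. Now use $v-I_hv=(v-\phi)-I_h(v-\phi)$.
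\end{proof}

The global space $\Sh(\Omega)$ consists of the functions that lie in $\Sh(T)$ on every $T$, and whose edge averages agree across interior edges and vanish on boundary edges. Thus $I_h$ maps $H^1_0(\Omega)$ into $\Sh(\Omega)$. On $H_h:=H^1_0(\Omega)+\Sh(\Omega)$ we take gradients elementwise and set
\[
|v|_{1,h}=\|\nabla v\|_0,\qquad\|v\|_{1,h}^2=\|v\|_0^2+|v|_{1,h}^2.
\]
The conditions on the edge averages make $|\cdot|_{1,h}$ a norm on $H_h$.

\subsection{Approximation of the flux and of the solution}

The next lemma serves for both the interpolation error and the consistency error.

\begin{lemma}\label{lem:flux}
Let $p$ solve \eqref{op} and let $\bw=\beta\nabla p$. There are numbers $a_T,b_T$ such that the fields $\bw_T=a_T\,\beta\,\bt_T+b_T\,\bn_T$ satisfy
\[
\sum_{T\in\mathcal T_h}\Big(\|\bw-\bw_T\|_{*,T}^2+b_T^2\,|T_r|\Big)\le Ch^2\nH p^2.
\]
\end{lemma}
\begin{proof}
On a non-interface element, let $\bw_T$ be the average of $\bw$ and use \eqref{poin}. For the interface elements, consider on $U$ the functions
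\[
\tau=\nabla p\cdot\bt,\qquad\sigma=\beta\nabla p\cdot\bn .
\]
Both are in $H^1$ on each side of $\Gamma$. Neither jumps across $\Gamma$, because there $\tau$ is the derivative of the trace of $p$ and $\sigma$ is the normal flux. Hence
\begin{equation}\label{ts}
\tau,\sigma\in H^1(U),\qquad\|\tau\|_{1,U}+\|\sigma\|_{1,U}\le C\nH p.
\end{equation}
Let $a_T,b_T$ be the averages of $\tau,\sigma$ over $T$. Since $\bw=\beta\tau\bt+\sigma\bn$,
\[
\bw-\bw_T=\beta(\tau-a_T)\bt+(\sigma-b_T)\bn+\beta a_T(\bt-\bt_T)+b_T(\bn-\bn_T).
\]
By \eqref{poin} and \eqref{geom},
\[
\|\bw-\bw_T\|_{*,T}\le Ch\big(\|\tau\|_{1,T}+\|\sigma\|_{1,T}\big),\qquad b_T^2|T_r|\le Ch\|\sigma\|_{0,T}^2.
\]
Sum over $T$, apply \eqref{strip} to $\sigma$, and use \eqref{ts}.
\end{proof}

\begin{theorem}\label{thm:app}
The solution of \eqref{op} satisfies
\[
\|p-I_hp\|_0+h|p-I_hp|_{1,h}\le Ch^2\nH p.
\]
\end{theorem}
\begin{proof}
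Choose $\phi\in\Sh(T)$ with $\nabla\phi=a_T\bt_T+b_T\beta_h^{-1}\bn_T$. Then
\[
\nabla(p-\phi)=\beta^{-1}(\bw-\bw_T)+(\beta^{-1}-\beta_h^{-1})\,b_T\bn_T,
\]
and the last term vanishes outside $T_r$. So \eqref{best} and Lemma \ref{lem:flux} give the bound for $|p-I_hp|_{1,h}$. The $L^2$-bound follows from \eqref{poin}, as $p-I_hp$ has zero edge averages.
\end{proof}

\section{Two immersed schemes and their $H^1$-error estimates}\label{sec:H1}

The scheme of \cite{KW} seeks $p_h\in\Sh(\Omega)$ with
\begin{equation}\label{dp}
a_h(p_h,\phi)=(f,\phi),\quad\forall\phi\in\Sh(\Omega),\qquad\text{where }a_h(u,v)=(\beta\nabla u,\nabla v).
\end{equation}

To define the correction, let $v\in H_h$. On an edge shared by $T$ and $T'$ put $J_Tv=\frac12(v|_T-v|_{T'})$, and on a boundary edge of $T$ put $J_Tv=v|_T$. Then $J_Tv$ has zero average on each edge. Subtracting the common edge average from the traces and using \eqref{poin}, we get
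\begin{equation}\label{jump}
\sum_{T\in\mathcal T_h}\|J_Tv\|_{0,\bd T}^2\le Ch|v|_{1,h}^2.
\end{equation}
Define a piecewise constant vector field $Rv$ by
\begin{equation}\label{R}
Rv|_T=\frac{\int_{\bd T}\beta\,(\bt_T\cdot\bnu)\,J_Tv\,ds}{\int_T\beta\,dx}\;\bt_T .
\end{equation}
An edge on which $\beta$ is constant contributes nothing, so $Rv=0$ outside $\omega_h$. For the same reason $\beta$ may be replaced by $\beta-\beta^-$ in the numerator. Thus $\|Rv\|_{0,T}\le C|\beta^+-\beta^-|h^{-1/2}\|J_Tv\|_{0,\bd T}$, and
\begin{equation}\label{Rb}
\|Rv\|_0\le C|\beta^+-\beta^-|\,|v|_{1,h},\qquad Rv=0\ \text{ if }v\in H^1_0(\Omega).
\end{equation}
The corrected scheme seeks $p_h^*\in\Sh(\Omega)$ with
\begin{equation}\label{dps}
\begin{gathered}
a_h^*(p_h^*,\phi)=(f,\phi),\quad\forall\phi\in\Sh(\Omega),\\
\text{where }a_h^*(u,v)=\big(\beta(\nabla u-Ru),\nabla v-Rv\big)+(\beta Ru,Rv).
\end{gathered}
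\end{equation}
Both forms are symmetric and bounded on $(H_h,|\cdot|_{1,h})$. Both are coercive, since $a_h^*(v,v)\ge\frac12a_h(v,v)$. So each scheme has a unique solution.

We treat them together. Let $(A,P_h)$ stand for $(a_h^*,p_h^*)$ or $(a_h,p_h)$, and set
\[
E_p(v)=A(p,v)-(f,v),\qquad
\varepsilon(p)=\begin{cases}h\nH p&\text{if }A=a_h^*,\\[2pt] h\nH p+h^{1/2}\kappa(p)&\text{if }A=a_h.\end{cases}
\]
By \eqref{op}, \eqref{Rb} and the definition of $P_h$,
\begin{equation}\label{orth}
E_p=0\ \text{ on }H_0^1(\Omega),\qquad E_p(\phi)=A(p-P_h,\phi)\ \text{ for }\phi\in\Sh(\Omega).
\end{equation}

\begin{lemma}[Consistency]\label{lem:cons}
For all $v\in H_h$ we have $|E_p(v)|\le C\varepsilon(p)|v|_{1,h}$.
\end{lemma}
\begin{proof}
Apply Green's formula on the sets $T\cap\Omega^\pm$. The normal component of $\bw=\beta\nabla p$ is single valued on $\Gamma$ and on the edges, so
\[
(\bw,\nabla v)-(f,v)=\sum_T\int_{\bd T}(\bw\cdot\bnu)\,v\,ds=\sum_T\int_{\bd T}(\bw\cdot\bnu)\,J_Tv\,ds.
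\]
The fields of Lemma \ref{lem:flux} satisfy
\[
\int_{\bd T}(\bw_T\cdot\bnu)\,J_Tv\,ds=\int_T\bw_T\cdot Rv\,dx .
\]
Indeed, for $\beta\bt_T$ this is the definition \eqref{R}, and for $\bn_T$ both sides are zero. Since $a_h^*(p,v)=(\bw,\nabla v-Rv)$, we obtain
\[
a_h^*(p,v)-(f,v)=\sum_T\Big(\int_{\bd T}(\bw-\bw_T)\cdot\bnu\,J_Tv\,ds-\int_T(\bw-\bw_T)\cdot Rv\,dx\Big).
\]
By Lemma \ref{lem:flux}, \eqref{jump} and \eqref{Rb}, this is at most $Ch\nH p|v|_{1,h}$ in absolute value.

For the original form there is one more term:
\begin{equation}\label{defect}
a_h(p,v)=a_h^*(p,v)+(\bw,Rv).
\end{equation}
On an interface element, $Rv$ is parallel to $\bt_T$, and $|\nabla p\cdot\bt_T|\le|\tau|+Ch|\nabla p|$. Hence \eqref{strip}, \eqref{ts} and \eqref{Rb} give
\[
|(\bw,Rv)|\le C\big(\|\tau\|_{0,\omega_h}+h|p|_{1,\Omega}\big)\|Rv\|_0
\le C\big(h^{1/2}\kappa(p)+h\nH p\big)|v|_{1,h},
\]
as required.
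\end{proof}

\begin{theorem}\label{thm:H1}
The solutions of \eqref{op}, \eqref{dp} and \eqref{dps} satisfy
\[
|p-p_h^*|_{1,h}\le Ch\nH p,\qquad|p-p_h|_{1,h}\le C\big(h\nH p+h^{1/2}\kappa(p)\big).
\]
\end{theorem}
\begin{proof}
We follow Strang's argument. Let $\phi=I_hp-P_h$. By \eqref{orth}, Theorem \ref{thm:app} and Lemma \ref{lem:cons},
\[
c|\phi|_{1,h}^2\le A(\phi,\phi)=A(I_hp-p,\phi)+E_p(\phi)\le C\varepsilon(p)|\phi|_{1,h}.
\]
Thus $|p-P_h|_{1,h}\le|p-I_hp|_{1,h}+|\phi|_{1,h}\le C\varepsilon(p)$.
\end{proof}

\section{$L^2$-error estimates}\label{sec:L2}

The usual duality argument also covers both schemes. Let $z=p-P_h$, and let $\varphi$ solve \eqref{op} with a right-hand side $g\in L^2(\Omega)$. By \eqref{orth}, Theorems \ref{thm:app} and \ref{thm:H1}, and Lemma \ref{lem:cons},
\begin{equation}\label{dual}
|A(z,\varphi)|=|A(z,\varphi-I_h\varphi)+E_p(I_h\varphi-\varphi)|\le C\varepsilon(p)\,h\nH\varphi .
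\end{equation}
Applying Lemma \ref{lem:cons} to $\varphi$, we find
\[
|(g,z)|=|A(\varphi,z)-E_\varphi(z)|\le C\varepsilon(p)\,\varepsilon(\varphi).
\]
By Theorem \ref{thm:reg} and the trace theorem, $\varepsilon(\varphi)\le Ch\|g\|_0$ if $A=a_h^*$, and $\varepsilon(\varphi)\le Ch^{1/2}\|g\|_0$ if $A=a_h$. Taking $g=z$ and recalling Theorem \ref{thm:H1}, we arrive at the corrected form of \eqref{claim}.

\begin{theorem}\label{thm:main}
For every $f\in L^2(\Omega)$, the solution of the corrected scheme \eqref{dps} satisfies
\begin{equation}\label{main1}
\|p-p_h^*\|_0+h\|p-p_h^*\|_{1,h}\le Ch^2\nH p,
\end{equation}
and the solution of the original scheme \eqref{dp} satisfies
\begin{equation}\label{main2}
\|p-p_h\|_0+h^{1/2}\|p-p_h\|_{1,h}\le C\big(h^{3/2}\nH p+h\,\kappa(p)\big).
\end{equation}
\end{theorem}

\begin{remark}\rm
If $\kappa(p)=0$, then \eqref{main2} contains the first inequality of \eqref{claim}. The experiments in \cite{KW} use a radial solution and a circular interface, so they fall under this case.
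\end{remark}

\section{A counterexample}\label{sec:ex}

Fix any $\beta^+\ne\beta^-$. Divide $\Omega=(-4,4)^2$ into squares of side $h=8/N$ with $N$ odd, and cut each square along its diagonal of slope $-1$. The line $y=0$ then bisects a row of squares. Let $\Omega^-$ be the hexagon
\[
|x|<\pi,\qquad0<y<\pi,\qquad-\tfrac56\pi<x+y<\tfrac{11}6\pi,
\]
with its corners slightly rounded so that it is smooth and convex. Inside $Q=(-2,2)^2$ the interface is the line $y=0$, with $\Omega^-$ above it.

Assumption (A) holds for all large odd $N$. To see this, note that the tangents of $\Gamma$ in the three grid directions are the six lines bounding the hexagon, and none of these is a grid line. So a grid line that meets $\Gamma$ crosses it transversally at two points. By convexity, their distance is at least the length of the shortest straight side. For small $h$, each closed edge therefore meets $\Gamma$ at most once. Three points on $\bd T$ would be three transversal crossings, one inside each edge, which is impossible by parity.

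Choose $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$, and put
\begin{equation}\label{ex}
p(x,y)=x\,\chi(x)\chi(y),\qquad f=-\beta\Delta p .
\end{equation}
The function $p$ is smooth and its normal derivative vanishes on $\Gamma$, so it solves \eqref{op}. Neither $\Gamma$ nor $p$ depends on $h$. From here on, constants may also depend on $\chi$.

\begin{theorem}\label{thm:ex}
For the solution \eqref{ex} and all large odd $N$, the scheme \eqref{dp} satisfies
\[
ch^{1/2}\le\|p-p_h\|_{1,h}\le Ch^{1/2},\qquad ch\le\|p-p_h\|_0\le Ch.
\]
In particular, both inequalities in \eqref{claim} are false.
\end{theorem}
\begin{proof}
The upper bounds follow from \eqref{main2}. Let $z=p-p_h$, and consider a vertical edge $e=\{x_e\}\times[-h/2,h/2]$ with $|x_e|\le1/2$. Define $\phi_e=1-2|x-x_e|/h$ on the two triangles containing $e$, and $\phi_e=0$ elsewhere. Its gradient is parallel to $\Gamma$, and its average is $1$ on $e$ and $0$ on every other edge. Hence $\phi_e\in\Sh(\Omega)$. Also $|\phi_e|_{1,h}=2$.

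On these two triangles, $p=x$ and $f=0$. The left one has three quarters of its area in $\Omega^-$, and the right one has one quarter. Therefore
\[
a_h(z,\phi_e)=a_h(p,\phi_e)=\frac2h\cdot\frac{h^2}2\Big(\frac{3\beta^-+\beta^+}4-\frac{\beta^-+3\beta^+}4\Big)=\frac h2(\beta^--\beta^+).
\]
There are $m\ge1/(2h)$ such edges, and no two belong to the same triangle. The sum $\phi=\sum_e\phi_e$ thus has $|\phi|_{1,h}=2\sqrt m$ and $|a_h(z,\phi)|=\frac12mh|\beta^+-\beta^-|$. It follows that
\begin{equation}\label{low}
|z|_{1,h}\ge ch\sqrt m\ge ch^{1/2}.
\end{equation}

For the $L^2$-norm, test \eqref{op} with $p$ and \eqref{dp} with $p_h$ to get
\[
(f,z)=a_h(p,p)-a_h(p_h,p_h)=2a_h(z,p)-a_h(z,z).
\]
By \eqref{dual} with $\varphi=p$, we have $|a_h(z,p)|\le Ch^{3/2}$. By \eqref{low}, $a_h(z,z)\ge ch$. Hence $\|f\|_0\|z\|_0\ge ch-Ch^{3/2}$, which gives the last lower bound.
\end{proof}

\appendix
\section{Sharpness of the term $h^{3/2}$}

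One might hope that the original scheme satisfies the second inequality of \eqref{claim} at least when $\kappa$ vanishes. We show that it does not: the power $h^{3/2}$ in \eqref{main2} cannot be raised. This concerns the uniform estimate only, and an individual smooth solution may converge faster.

\begin{proposition}
In the setting of Section \ref{sec:ex}, for each large odd $N$ there is a nonzero $q\in C_c^\infty(\Omega^-)$ such that the solution $q_h$ of \eqref{dp} with right-hand side $g=-\beta\Delta q$ satisfies $\|q-q_h\|_0\ge ch^{3/2}\nH q$.
\end{proposition}
\begin{proof}
Keep $p,f,p_h,z$ from Section \ref{sec:ex}, and let $A=a_h$. By \eqref{orth} and the last proof,
\[
E_p(z)=-E_p(p_h)=a_h(z,z)-a_h(z,p)\ge ch.
\]
By \eqref{defect} and Lemma \ref{lem:cons} for $a_h^*$, we have $E_p(z)=(\bw,Rz)+O(h^{3/2})$. Since $Rz=-Rp_h$, it follows that $|(\bw,Rp_h)|\ge ch$.

Let $e$ range over the $O(h^{-1})$ cut edges of the elements that meet the support of $p$. Each is bisected by $\Gamma$. Let $M_e$ be the midpoint of its upper half, $\bnu_e$ a unit normal, and $j_e$ the jump of $p_h$ at $M_e$ in the direction $\bnu_e$. The jump of $p_h$ has zero average on $e$ and is linear on the upper half, so $|\int_e\beta J_Tp_h\,ds|\le Ch|j_e|$. As $\bw$ is bounded, \eqref{R} gives $|(\bw,Rp_h)|\le Ch\sum_e|j_e|$. Hence $\sum_e|j_e|\ge c$.

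Fix a smooth $\zeta\ge0$ that equals $1$ near $0$ and vanishes on $[1/10,\infty)$, and put
\[
q(X)=\sum_e\mathrm{sgn}(j_e)\,\zeta\big(|X-M_e|/h\big)\,(X-M_e)\cdot\bnu_e .
\]
The discs of radius $h/10$ about the points $M_e$ are disjoint and lie in $\Omega^-$, and each meets only its own edge. By scaling, $\nH q\le Ch^{-1/2}$ and $\|q\|_0\le Ch^{3/2}$. On each half disc $p_h$ is linear, and $q=0$ on $e$. Green's formula and the symmetry of the cutoff about $M_e$ therefore give
\[
|(g,p_h)|=2\beta^-h\Big(\int_0^\infty\zeta\,ds\Big)\sum_e|j_e|\ge ch.
\]
Finally $(f,q_h)=a_h(p_h,q_h)=(g,p_h)$, so $\|q_h\|_0\ge ch$. For small $h$ we conclude that $\|q-q_h\|_0\ge ch\ge ch^{3/2}\nH q$.
\end{proof}

\end{document}
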